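# The diameter of stochastic Kronecker graphs: the complete phase diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak and Tabor proved that a connected Kronecker graph with a $2\times2$ initiator has bounded diameter. We determine the growth of the diameter for every symmetric initiator with entries in $(0,1)$, of any size, whether or not the graph is connected. As the initiator is scaled up, the diameter of the graph on $N$ vertices is successively bounded, a power of $N$, of order $\log N$, of order $\log N/\log\log N$, and bounded again. We find the power in the second regime and the leading constant in the fourth. The last transition occurs at a new threshold, below the one for the giant component. In particular, the giant component has bounded diameter. For almost every initiator we also find the exact diameter in the connected regime and the exact typical distance in the giant component.

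## 1. Introduction

Fix $k\ge2$ and a symmetric $k\times k$ matrix $P$ with entries in $(0,1)$. The *stochastic Kronecker graph* $G$ has vertex set $V=[k]^n$, of size $N=k^n$. Distinct vertices $v,w$ are adjacent independently with probability
$$p_{vw}=\prod_{i=1}^nP(v_i,w_i).$$
We write $\operatorname{diam}G$ for the largest finite distance in $G$. "A.a.s." means with probability tending to $1$ as $n\to\infty$. Logarithms are natural.

Let $c_x$ be the row sums of $P$, let $\lambda$ be its largest eigenvalue, and let $\varphi$ be its positive unit eigenvector. Put
$$S=\sum_xc_x,\qquad \pi_x=\frac{c_x}{S},\qquad h=\sum_x\pi_x\log c_x .$$

### Previous results

Leskovec, Chakrabarti, Kleinberg and Faloutsos [6] introduced the model to reproduce features of real networks, including their very small diameters.

Radcliffe and Young [10] showed that $G$ is a.a.s. connected if and only if $\min_xc_x>1$. They also showed that $G$ a.a.s. has a component of size $\Theta(N)$ if $\prod c_x>1$, or if $\prod c_x=1$ and $c\not\equiv1$, and that it has none if $\prod c_x<1$. For $k=2$ the giant component was studied earlier in [3, 8].

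For $k=2$, Mahdian and Xu [8] proved that the diameter is bounded in the connected regime, under an ordering assumption on the entries. Łuczak and Tabor [7] (see also [1]) removed that assumption. They also allow entries equal to $0$ or $1$, which we exclude. For general $k$, the argument of [10] gives diameter $O(\log N)$ for a certain core of $G$.

I know of no earlier determination of the diameter in the disconnected regime, except for constant matrices $P$, where $G$ is an Erdős–Rényi graph.

### New results

**Theorem 1.** *The following hold a.a.s., with constants depending only on $P$.*

* **(a)** *If $\lambda<1$, then $\operatorname{diam}G=O(1)$.*
* **(b)** *If $\lambda=1$, then $\lfloor n^{-3}\zeta^{-n}\rfloor\le\operatorname{diam}G\le O(n^3\zeta^{-n})$, where*
$$\zeta=\max\Big\{\Big(\sum_x\varphi_x^3\Big)^{2/3},\ \sum_x\varphi_x^2P(x,x),\ \sum_x\varphi_x^2P^2(x,x)\Big\}<1 .$$
* **(c)** *If $\lambda>1$ and $h<0$, then $\operatorname{diam}G=\Theta(n)$.*
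* **(d)** *If $\lambda>1$ and $h=0$, then $\operatorname{diam}G=(4\log S+o(1))\,n/\log n$.*
* **(e)** *If $h>0$, then $\operatorname{diam}G=O(1)$.*

Here $P^j(x,y)$ denotes an entry of the matrix power $P^j$. By Jensen's inequality,
$$\lambda\ge\langle\sqrt\pi,P\sqrt\pi\rangle=\sum_{x,y}\frac{P(x,y)}S\sqrt{c_xc_y}\ge e^h,$$
and the last inequality is strict unless $c$ is constant. So the five cases partition the parameter space. Replacing $P$ by $tP$ adds $\log t$ to both $h$ and $\log\lambda$. Thus, for nonconstant $c$, the regimes occur in the listed order as $t$ grows.

The ends of a typical edge have expected degree $e^{(h+o(1))n}$, which explains the parameter $h$. For $P=\left(\begin{smallmatrix}\alpha&\beta\\ \beta&\gamma\end{smallmatrix}\right)$, the threshold $h=0$ is
$$(\alpha+\beta)^{\alpha+\beta}(\beta+\gamma)^{\beta+\gamma}=1 .$$

Chebyshev's sum inequality gives $h\ge\frac1k\sum_x\log c_x$, strictly unless $c$ is constant. Hence **throughout the giant-component regime of [10], every component has bounded diameter.**

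We also identify the constants of main interest. Let $H$ denote entropy. Let $\nu$ be the law of $(X_0,\dots,X_\ell)\in[k]^{\ell+1}$, and let the set of *roots* be $R=\{0\}$ or $R=\{0,\ell\}$. For nonempty $I\subseteq\{1,\dots,\ell\}$ put $V(I)=\bigcup_{i\in I}\{i-1,i\}$ and
$$\Phi_I(\nu)=H(X_{V(I)}\mid X_R)+\sum_{i\in I}\mathbb E\log P(X_{i-1},X_i),\qquad \Phi(\nu)=\min_I\Phi_I(\nu).$$
For a law $\tau$ on $[k]^2$, let $\Psi_\ell(\tau)$ be the maximum of $\Phi(\nu)$, with $R=\{0,\ell\}$, subject to $(X_0,X_\ell)\sim\tau$. This is a finite-dimensional concave maximization.

**Theorem 2.** *For Lebesgue-almost every $P$ the following hold, and both minima are finite.*

1. *If $\min_x c_x>1$, then a.a.s.*
$$\operatorname{diam}G=\min\Big\{d:\ \min_\tau\max_{\ell\le d}\Psi_\ell(\tau)>0\Big\}.$$
2. *If $\prod_x c_x>1$, then two uniformly random vertices are a.a.s. at distance exactly $\min\{\ell:\Psi_\ell(\tau_{\rm unif})>0\}$, where $\tau_{\rm unif}$ is uniform on $[k]^2$.*

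### Method

As in [3, 7, 10], we find a core and ask which vertices can reach it. For $\lambda>1$ we show that long geodesics have only one possible source. It is a single joint distribution of letters along an edge, which we call the *trap*, and it does not exist when $h>0$ (Section 3). Sections 4 and 5 study distances near the trap, using a spectral isoperimetric inequality for tensor powers (Lemma 8). Section 6 treats $\lambda=1$.

## 2. Types and short paths

Let $A=(p_{vw})=P^{\otimes n}$, including the diagonal, and let $A_Z$ be its principal submatrix on $Z$. Put $\kappa=-\log\max P>0$, so that $p_{vw}\le e^{-\kappa n}$. We write $p(v,B)$ and $p(B,B')$ for sums of entries of $A$, and $p(\gamma)$ for the product of the entries along a walk $\gamma$. The symbol $\|\cdot\|$ denotes the Euclidean or operator norm, and $|\cdot|$ applied to a measure denotes the $\ell^1$ norm.

The expected number of paths of length $\ell$ inside $Z$ is at most $N\|A_Z\|^\ell$. Since $\|A\|=\lambda^n$, **Theorem 1(a) follows.**

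The *type* $\sigma(v)$ of a vertex is the empirical law of its letters. The joint type of a tuple of vertices is defined in the same way. We use the following standard facts about laws $\nu$ of $X=(X_0,\dots,X_\ell)$; see [2] for the counting statements.

* There are $n^{O(1)}$ types. If $\nu$ is a type, a tuple whose joint type is the law of a block $X_B$ has between $n^{-O(1)}e^{nH(X|X_B)}$ and $e^{nH(X|X_B)}$ extensions of type $\nu$.
* *Adjusting.* By maximal coupling, the law of a block can be changed by $\varepsilon$ while changing $\nu$ by at most $\varepsilon$ and keeping the joint law of the other variables.
* *Rounding.* If the law of a block is a type, then $\nu$ can be rounded to a type without changing that law. This changes $\nu$ by $O(1/n)$ and entropies by $O(\log n/n)$.

For a law $\mu$ on $[k]^2$, with marginals $\mu_0,\mu_1$ and transpose $\mu^T$, define
$$F(\mu)=H(\mu)-H(\mu_0)+\langle\mu,\log P\rangle,\qquad E(\mu)=\tfrac12\big(F(\mu)+F(\mu^T)\big),$$
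where the logarithm is entrywise. Both functions are continuous and concave, and $F(\mu)-E(\mu)=\frac12(H(\mu_1)-H(\mu_0))$.

Let $A^\mu$ retain the entries of $A$ at pairs of joint type $\mu$. For $v$ of type $\mu_0$,
$$n^{-O(1)}e^{nF(\mu)}\le\sum_wA^\mu_{vw}\le e^{nF(\mu)},\qquad \|A^\mu\|\le e^{nE(\mu)}.\tag{1}$$
The last bound holds because the norm of a nonnegative matrix is at most the geometric mean of its largest row sum and largest column sum.

Two symmetric laws are important:
$$Q(x,y)=\varphi_xP(x,y)\varphi_y/\lambda,\qquad \mu^*=P/S.$$
Their marginals are $\varphi^2=(\varphi_x^2)_x$ and $\pi$. They satisfy $E(Q)=\log\lambda$ and $E(\mu^*)=h$.

**Lemma 3.** *Fix $\ell$, $R$ and $\delta>0$, and let $n$ be large. Prescribe distinct vertices at the positions in $R$, with joint type equal to the law of $X_R$ under $\nu$.*

* *If $\Phi(\nu)\ge\delta$, then with probability at least $1-\exp(-e^{\delta n/2})$ they extend to a path in $G$ of joint type $\nu+O(1/n)$.*
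* *If $\Phi(\nu)\le-\delta$, they extend to a path of type $\nu$ with probability at most $e^{-\delta n}$.*

*Proof.* The second statement is the first moment bound for the edges indexed by a minimizing set $I$.

For the first, round $\nu$ and change $O(1)$ letters at non-root positions so that every tuple of this type has distinct vertices. Let $\Phi_{\rm all}=\Phi_{\{1,\dots,\ell\}}$. The expected number of paths is $m\ge n^{-O(1)}e^{n\Phi_{\rm all}}$.

Fix one potential path. Consider the paths that share with it exactly their edges indexed by $I$. Their vertices at the positions $V(I)$ can be chosen in $O(1)$ ways. So their conditional expected number is $O(e^{n(\Phi_{\rm all}-\Phi_I)})$. The overlap sum $\bar\Delta$ in Janson's inequality [5, Theorem 2.18] is therefore at most $n^{O(1)}m^2e^{-\delta n}$. The probability that there is no path is at most $\exp(-m^2/\bar\Delta)$. ∎

## 3. The core and the trap

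Throughout Sections 3–5 we assume $\lambda>1$.

**Lemma 4.** *There are an integer $\ell$ and a neighbourhood of $\varphi^2$ such that a.a.s. any two vertices with types in that neighbourhood are within distance $\ell$.*

*Proof.* By adjusting and Lemma 3, it suffices to find $\ell$ for which $\Psi_\ell(\tau)$ is bounded below by a positive constant, over all $\tau$ with both marginals $\varphi^2$. Take
$$\nu(x_0,\dots,x_\ell)=\tau(x_0,x_\ell)\frac{\prod_iP(x_{i-1},x_i)}{P^\ell(x_0,x_\ell)}.$$
Given $I$, a *gap* is a maximal run of edges outside $I$, say from position $i$ to position $j$. Given the other letters, the interiors of the gaps are independent, with laws proportional to the products of $P$ along them. With $\hat P=P/\lambda$, this gives
$$\Phi_I=|I|\log\lambda+\mathbb E\log\hat P^\ell(X_0,X_\ell)-\sum_{\text{gaps}}\mathbb E\log\hat P^{j-i}(X_i,X_j).$$

Let $\ell\to\infty$. We have $\hat P^m(x,y)\le1$ and $\hat P^m(x,y)\to\varphi_x\varphi_y$ as $m\to\infty$. So the second term is $-H(\varphi^2)+o(1)$, and every gap contributes a nonnegative amount. If $|I|\log\lambda\ge\log k+1$, then $\Phi_I\ge1-o(1)$.

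Otherwise some gap has length $\Omega(\ell)$. For $i\le\ell/2$,
$$\mathbb P(X_i=x\mid X_0,X_\ell)=(1+o(1))\hat P^i(X_0,x)\varphi_x/\varphi_{X_0},$$
so $X_i$ has law $\varphi^2+o(1)$. By symmetry this holds for all $i$. The long gap therefore contributes $H(\varphi^2)+o(1)$, and $\Phi_I\ge\log\lambda-o(1)$. ∎

For laws $\sigma,\tau$ on $[k]$, write $\sigma\to\tau$ if either of the following holds:

* some $\mu$ with marginals $\sigma,\tau$ has $F(\mu)>0$;
* some $\mu,\mu'$ with $\mu_0=\sigma$, $\mu_1=\mu'_0$, $\mu'_1=\tau$ have $F(\mu)>0$ and $F(\mu)+F(\mu')>0$.

By adjusting, this relation is open. Let $\mathcal U$ be the set of $\sigma$ admitting a chain $\sigma\to\dots\to\varphi^2$ with at least one step. Then $\mathcal U$ is open in the simplex.

**Lemma 5.**

1. *For every compact $\mathcal K\subseteq\mathcal U$ there is $C$ such that a.a.s. any two vertices with types in $\mathcal K$ are within distance $C$.*
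2. *If $F(\mu)>0$ and $E(\mu)>0$, then $\mu_0\in\mathcal U$.*

*Proof.* (1) Each move gives a law with $\Phi>0$ for $R=\{0\}$. For a two-step move, take the Markov chain with pair laws $\mu,\mu'$. It has $\Phi_{\{1\}}=F(\mu)$ and $\Phi_{\{2\}}\ge\Phi_{\{1,2\}}=F(\mu)+F(\mu')$.

Suppose $\sigma\to\tau$ and fix a neighbourhood of $\tau$. By Lemma 3, a.a.s. every vertex with type close enough to $\sigma$ is within distance $2$ of a vertex with type in that neighbourhood. Work backwards along a chain, starting from Lemma 4, and then use compactness.

(2) The laws $\mu^t=(1-t)\mu+tQ$, for $t\in[0,1]$, have $F>0$ and $E>0$. Using $\mu^t$ and its transpose gives $\mu^t_0\to\mu^t_0$. By openness and compactness, $\mu_0^t\to\mu_0^{t'}$ whenever $|t-t'|$ is small enough. ∎

A *trap* is a law $\mu$ on $[k]^2$ with $E(\mu)\ge0$ and $\mu_0,\mu_1\notin\mathcal U$. For symmetric $\nu$ and $\theta\in(0,1]$, define the strictly concave function
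$$J_\theta(\nu)=E(\nu)+\theta H(\nu_0)=(1-\theta)E(\nu)+\theta\big(\log S-D(\nu\|\mu^*)\big),\tag{2}$$
where $D$ is relative entropy.

**Lemma 6.** *There is at most one trap. A trap is symmetric and satisfies $F=E=0$. If $h>0$ there is no trap. If $h=0$, the only possible trap is $\mu^*$.*

*Proof.* Let $\mu$ be a trap with marginals $\sigma,\tau$. Transposing if necessary, assume $F(\mu)\ge E(\mu)$. Lemma 5(2) forces $E(\mu)=0$. Thus $F(\mu)=-F(\mu^T)\ge0$.

*Step 1: all entries of $\mu$ are positive.* For small $\varepsilon>0$ put
$$\mu'=(1-\varepsilon)\mu+\varepsilon\,\sigma\otimes\varphi^2,\qquad \mu''=(1-\varepsilon)\mu^T+\varepsilon Q.$$
Then $\mu'_0=\sigma$ and $\mu'_1=\mu''_0$. Lemma 5(2), applied to $(\mu'')^T$, gives $\mu''_1\in\mathcal U$. By concavity,
$$F(\mu')\ge F(\mu)-O(\varepsilon),\qquad F(\mu'')\ge F(\mu^T)-O(\varepsilon).$$

If $\mu(x,y)=0<\sigma_x$ for some $x,y$, then $F(\mu')-F(\mu)=\Omega(\varepsilon\log(1/\varepsilon))$. This gives $\sigma\to\mu''_1$, a contradiction. So every nonzero row of $\mu$ is positive, and $\tau$ is positive.

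If $F(\mu)=0$, the same argument for $\mu^T$ shows that $\sigma$ is positive. If $F(\mu)>0$ and a row vanishes, then $F(\mu'')-F(\mu^T)=\Omega(\varepsilon\log(1/\varepsilon))$, and again $\sigma\to\mu''_1$.

*Step 2: first-order conditions.* No perturbation preserving both marginals can increase $H(\mu)+\langle\mu,\log P\rangle$, since it would make $F$ and $E$ positive. Hence $\mu(x,y)=u_xP(x,y)v_y$ for positive vectors $u,v$.

Perturb $\mu$ in the direction $a\otimes\tau$, where $\sum a_x=0$. This keeps the second marginal. The derivatives of $F(\mu^T)$ and $2E(\mu)$ are, respectively,
$$-\langle a,\log u\rangle\qquad\text{and}\qquad\langle a,\log\sigma-2\log u\rangle .$$
Suppose both are positive. If $F(\mu)=0$, Lemma 5(2) gives $\tau\in\mathcal U$. If $F(\mu)>0$, it gives $\sigma+\varepsilon a\in\mathcal U$, and $\sigma\to\sigma+\varepsilon a$ by using $\mu$ followed by the transposed perturbation. Both conclusions are impossible.

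Therefore, modulo constants, $2\log u$ and $\log\sigma-2\log u$ are nonnegative multiples of one vector. This gives the first of the relations
$$\log\sigma-2\log u=\theta_0\log\sigma+\text{const},\qquad \log\tau-2\log v=\theta_1\log\tau+\text{const},$$
with $\theta_0,\theta_1\in[0,1]$. If $F(\mu)=0$, the second follows by symmetry. If $F(\mu)>0$, it holds with $\theta_1=0$: otherwise a perturbation keeping $\sigma$ would make $E$ positive, and $\sigma$ would lie in $\mathcal U$.

*Step 3: symmetry.* These relations say that $\mu$ is a critical point, and hence a maximizer, of the concave function
$$\begin{aligned}J(\nu)&=2E(\nu)+\theta_0H(\nu_0)+\theta_1H(\nu_1)\\&=(1-\theta_0)F(\nu)+(1-\theta_1)F(\nu^T)+(\theta_0+\theta_1)\big(H(\nu)+\langle\nu,\log P\rangle\big).\end{aligned}$$
Since $E(Q)>E(\mu)$, we have $\theta:=(\theta_0+\theta_1)/2>0$. So $J$ is strictly concave. Also
$$J(\mu^T)-J(\mu)=2(\theta_0-\theta_1)F(\mu)\ge0.$$
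Hence $\mu=\mu^T$, and $\mu$ is the unique maximizer of $J_\theta$ among symmetric laws.

It follows that $\mu$ is the unique symmetric law maximizing $H(\nu_0)$ subject to $E(\nu)\ge0$. This proves uniqueness. Finally, $J_\theta(\mu)\ge J_\theta(\mu^*)$ reads $-\theta D(\mu\|\mu^*)\ge(1-\theta)h$. If $h\ge0$, this forces $\mu=\mu^*$, and then $h=E(\mu)=0$. ∎

**Proof of Theorem 1(e).** Suppose there is no trap. By compactness there are a compact $\mathcal K\subseteq\mathcal U$ and $\delta>0$ such that $E(\mu)\le-\delta$ whenever both marginals lie outside $\mathcal K$.

Let $U$ be the set of vertices with types in $\mathcal K$. By (1), $\|A_{V\setminus U}\|\le e^{-\delta n/2}$. So a.a.s. all paths avoiding $U$ have bounded length. On any geodesic, the first and last vertices in $U$ are at bounded distance by Lemma 5(1). ∎

**Proof of Theorem 2.** By adjusting, $\Psi_\ell$ is continuous in $\tau$ and $P$. Put $r_d=\min_\tau\max_{\ell\le d}\Psi_\ell(\tau)$.

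Multiplying $P$ by $t>1$ increases every $\Phi_I$ by at least $\log t$. So each $r_d$ and each $\Psi_\ell(\tau_{\rm unif})$ vanishes at most once on each ray of matrices. Outside a null set, none of them vanishes.

If $r_d>0$, Lemma 3 shows that a.a.s. all pairs are within distance $d$. If $r_d<0$, a pair whose joint type tends to a minimizing $\tau$ is a.a.s. not within distance $d$. Likewise, a uniform pair is a.a.s. joined, or a.a.s. not joined, by a path of length $\ell$ according to the sign of $\Psi_\ell(\tau_{\rm unif})$. The two minima are finite by Theorem 1(e) and the results of [10] quoted in Section 1. ∎

## 4. Upper bounds in (c) and (d)

We may assume that there is a trap $\mu^\circ$, with marginal $\sigma^\circ$. Fix $\rho\in(0,\kappa/4)$ and put
$$V_j=\{v:|\sigma(v)-\sigma^\circ|<j\eta\},\qquad j=1,2.$$
For every sufficiently small $\eta>0$ there is a compact $\mathcal K\subseteq\mathcal U$ whose vertex set $U$ has two properties.

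* **(L1)** $p(v,U)\ge e^{-\rho n}$ for all $v\in V_2$.
* **(L2)** The entries of $A_{V\setminus U}$ whose joint type is at distance at least $\eta$ from $\mu^\circ$ form a matrix of norm $e^{-\Omega(n)}$.

For (L1), Lemma 5(2) gives $(1-t)\sigma^\circ+t\varphi^2\in\mathcal U$ for $t\in(0,1]$. Take $t$ small and include a small closed ball around this point in $\mathcal K$. Since $F(\mu^\circ)=0$, adjusting $\mu^\circ$ and applying (1) gives (L1). Enlarging $\mathcal K$ gives (L2), by compactness, (1) and the uniqueness of the trap.

### 4.1 A growth potential

Let $K=K(n)\ge8$. Let $f$ be the pointwise supremum of all functions $f':V\to[0,1]$ that vanish outside $V_2$ and satisfy $Af'\ge Kf'$. Then $f$ is itself such a function. Put $g=Af/K$. Maximality gives
$$f=\min(1,g)\ \text{ on }V_2,\qquad \|A_{\{v\in V_2:\,g(v)<1\}}\|<K.\tag{3}$$
Indeed, $\min(1,g)\mathbf 1_{V_2}$ is admissible and at least $f$. If the norm were at least $K$, we could add to $f$ a small multiple of a nonnegative leading eigenvector of that submatrix.

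Write $B(v,r)$ for a ball in $G$. A function applied to a set means its sum over that set.

**Lemma 7.** *A.a.s., for all $v$ and $r$ such that $g(B(v,r)\cap V_2)\ge8\log N/K$,*
$$\operatorname{dist}(v,U)\le r+\frac{2\rho n}{\log(K/4)}+O(1).$$

*Proof.* Run breadth-first search from $v$. Processing $x$ reveals its edges to undiscovered vertices. Let $Y_x$ be the total $f$-value of the vertices found at this step. Put $M=\lceil e^{2\rho n}\rceil$.

Suppose that fewer than $M$ vertices of $V_2$ have been discovered. Since $1-e^{-t}\ge t/2$ on $[0,1]$,
$$\mathbb E[e^{-Y_x}\mid\text{past}]\le\exp\big(-\tfrac12Kg(x)+\tfrac12Me^{-\kappa n}\big).$$
Apply the maximal inequality to the resulting exponential supermartingale, summing over processed $x\in V_2$. The errors total at most $M^2e^{-\kappa n}\le1$.

Put $a_r=Kg(B(v,r)\cap V_2)$. With probability $1-O(N^{-2})$ we obtain
$$f(B(v,r+1))\ge a_r/2-2\log N\qquad\text{whenever }|B(v,r+1)\cap V_2|<M.$$
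For such $r$, if $a_r\ge8\log N$, then $a_r\le4M$ and $a_{r+1}\ge Ka_r/4$. So the ball contains $M$ vertices of $V_2$ after at most $\log M/\log(K/4)+O(1)$ further steps.

By (L1), the probability of processing $M$ vertices of $V_2$ without discovering a vertex of $U$ is at most $\exp(-Me^{-\rho n})$. Take a union bound over $v$. ∎

Call a path *quiet* if it avoids $U$ and its vertices in $V_1$ have total $g$-value less than $8\log N/K$. Suppose that a.a.s. all quiet paths are shorter than $\ell_0$. Apply Lemma 7 at both ends of a geodesic and then use Lemma 5(1). This gives, a.a.s.,
$$\operatorname{diam}G\le2\ell_0+\frac{4\rho n}{\log(K/4)}+O(1).\tag{4}$$

To count quiet paths, choose $\varepsilon_0\in(0,1]$ and $\Lambda\ge1$. Put
$$Z=\{v\in V_1\setminus U:g(v)<\varepsilon_0\}.$$
Let $q_v=e^{-\Lambda g(v)}$ on $V_1$ and $q_v=1$ elsewhere. Let $\tilde A=(\sqrt{q_vq_w}\,p_{vw})_{v,w\notin U}$. The expected number of quiet paths of length $\ell$ with both ends in a set $T$ is at most
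$$|T|\,N^{8\Lambda/K}\|\tilde A\|^\ell.\tag{5}$$
We claim that
$$\|\tilde A\|\le\|A_Z\|+2K\sup_{t\ge\varepsilon_0}\sqrt{\max(1,t)e^{-\Lambda t}}+e^{-\Omega(n)}.\tag{6}$$

To see this, put $m_v=\max(1,g(v))$. The matrix $(p_{vw}/\sqrt{m_vm_w})$ on $V_2$ has norm at most $K$. If $f\equiv0$, this follows from (3). Otherwise $\sqrt m\,f$ is a positive eigenvector with eigenvalue $K$.

Since $q_vm_v\le1$ on $V_1$, the middle term of (6) bounds the entries in $V_1\times V_1$ with a row or column outside $Z$. The entries outside $V_1\times V_1$ are covered by (L2). This proves (6).

### 4.2 The bound $O(n)$

For $Z\subseteq V$, let $Z^+$ be the set of words within Hamming distance $1$ of $Z$.

**Lemma 8.** *For every nonempty $Z\subseteq V$,*
$$\log\|A_{Z^+}\|\ge(1-1/n)\log\|A_Z\|+\log\lambda.$$

*Proof.* We have
$$\log\|A_Z\|=\max\big\{H(\mathbf w\mid\mathbf v)+\mathbb E\log p_{\mathbf v\mathbf w}\big\},$$
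where the maximum is over exchangeable random pairs $(\mathbf v,\mathbf w)$ in $Z\times Z$. The inequality "$\ge$" follows by testing $A_Z$ on the square root of the law of $\mathbf v$ and applying Jensen's inequality. Equality holds for the law proportional to $\psi_vp_{vw}\psi_w$, where $\psi$ is the leading eigenvector.

Take an optimal pair and delete a coordinate $i$. Han's inequality [2] gives
$$\frac1n\sum_iH(\mathbf w_{-i}\mid\mathbf v_{-i})\ge\frac1n\sum_iH(\mathbf w_{-i}\mid\mathbf v)\ge(1-1/n)H(\mathbf w\mid\mathbf v).$$
On average, the term $\mathbb E\log p$ is multiplied by exactly $1-1/n$. So for some $i$ the shortened pair has value at least $(1-1/n)\log\|A_Z\|$.

Insert at position $i$ an independent pair of letters with law $Q$. The new pair is exchangeable and lies in $Z^+\times Z^+$, and the insertion adds $\log\lambda$ to its value. ∎

Take $K=8$. Choose an integer $r$ with $\lambda^r\ge64$, and put $\varepsilon_0=(\min P/\max P)^r$. Changing one letter changes $g$ by a factor of at most $\max P/\min P$. Hence the Hamming $r$-neighbourhood of $Z$ lies in $\{v\in V_2:g(v)<1\}$. By (3), its submatrix has norm less than $8$.

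If $\|A_Z\|\ge1/4$, then $r$ applications of Lemma 8 would make that norm at least $16-o(1)$. So $\|A_Z\|<1/4$.

For a large constant $\Lambda$, (6) now gives $\|\tilde A\|\le1/2$. By (5) with $T=V$, we may take $\ell_0=O(n)$. Then (4) proves **the upper bound in (c)**.

### 4.3 The sharp bound when $h=0$

Now $\mu^\circ=\mu^*$ and $\sigma^\circ=\pi$. The vector $L=(\log c_x)_x$ satisfies $\langle\pi,L\rangle=0$. It is nonconstant, because $c\equiv1$ would give $\lambda=1$.

Fix a small $\varepsilon>0$. Take $K=n^\varepsilon$, $\varepsilon_0=1$ and $\rho=\varepsilon^2$.

**Lemma 9.** *If $\eta$ is small enough, then $\|A_Z\|=O(n^{-1/2+5\varepsilon})$.*

*Proof.* We use
$$F(\mu)=\langle\mu_0,L\rangle-D(\mu\|\mu^*)+D(\mu_0\|\pi)\le\langle\mu_0,L\rangle.\tag{7}$$
Put $r_0=n^{\varepsilon-1/2}$. Fix a vector $a$ with $\sum a_x=0$ and $\langle a,L\rangle=1$. For a large constant $C_1=C_1(P)$, let
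$$Y=\{v\in V_2:\langle\sigma(v),L\rangle\ge C_1(|\sigma(v)-\pi|^2+r_0^2)\}.$$

Vertices of type $\tau=\pi+2C_1r_0^2a+O(1/n)$ lie in $Y$. For $v\in Y$ of type $\sigma$, the law
$$\mu^*+(\sigma-\pi)\otimes\pi+\pi\otimes(\tau-\pi)$$
has marginals $\sigma,\tau$. Its relative entropy from $\mu^*$ is $O(|\sigma-\pi|^2+|\tau-\pi|^2)$. By (7), it has $F\ge r_0^2$ if $C_1$ is large enough. Hence $p(v,Y)\ge K$ by (1), and so $f\ge\mathbf 1_Y$. Consequently
$$v\notin Y\quad\text{and}\quad p(v,Y)<K\qquad\text{for all }v\in Z.\tag{8}$$

Let $\mu$ be the joint type of a pair in $Z\times Z$. Put $\Delta=\mu-\mu^*$ and $r=|\Delta|$. Types with $r\ge\eta$ are covered by (L2).

*Types with $r_0\le r<\eta$.* We show that $E(\mu)\le-\Omega(r^2)$. By (1), these types then contribute $\exp(-\Omega(n^{2\varepsilon}))$ in total.

By (8), both $\langle\mu_i,L\rangle$ are at most $2C_1r^2$. If one is below $-(2C_1+2)r^2$, the claim follows from (7). Suppose otherwise. Write $\Delta=\Delta'+\Delta''$, where $\Delta''=(\mu_0-\pi)\otimes\pi$. Then $\Delta'$ has zero first marginal and $\Delta''$ has zero second marginal. For $t\in(0,1)$ put
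$$\mu'=\mu-t\Delta'+(7C_1+2)r^2\,\pi\otimes a .$$
We have $\mu'_0=\mu_0$, $|\mu'_1-\pi|\le3r/2$ and $\langle\mu'_1,L\rangle\ge5C_1r^2$. After rounding, vertices of type $\mu'_1$ therefore lie in $Y$. By (1) and (8), $F(\mu')\le O(\log n/n)$.

Put $\|\Delta\|_*^2=\sum\Delta(x,y)^2/\mu^*(x,y)$, which is at least $r^2$. Then $D(\mu^*+\Delta\|\mu^*)=\frac12\|\Delta\|_*^2+O(r^3)$. Comparing $\mu$ and $\mu'$ in (7) gives
$$F(\mu)\le\tfrac12\|\Delta-t\Delta'\|_*^2-\tfrac12\|\Delta\|_*^2+O(r^3+\log n/n).$$
The same argument at the other endpoint bounds $F(\mu^T)$, with $\Delta''$ in place of $\Delta'$. Adding the two bounds,
$$2E(\mu)\le-tr^2+O(t^2r^2+r^3+\log n/n).$$
Choosing first $t$ and then $\eta$ small proves the claim.

*Types with $r<r_0$.* Put $z_i=n\langle\mu_i,L\rangle$. By (8), $z_i\le2C_1n^{2\varepsilon}$. If some $z_i<-n^{3\varepsilon}$, then $nE(\mu)\le-n^{3\varepsilon}/3$, and the contribution is negligible. The remaining types have $|z_0|,|z_1|\le n^{3\varepsilon}$. They form a symmetric matrix, so it suffices to bound its row sums.

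Fix $v\in Z$ and put $m(\mu)=\sum_wA^\mu_{vw}$. Label the letters so that $c_1>c_2$. Obtain $\mu^{(j)}$ from $\mu$ by moving mass $j/n$ from $(1,2)$ to $(1,1)$. For $j\le1/r_0$,
$$\frac{m(\mu^{(j+1)})}{m(\mu^{(j)})}=\frac{P(1,1)\,(n\mu(1,2)-j)}{P(1,2)\,(n\mu(1,1)+j+1)}=1+O(r_0).$$
So $m(\mu^{(j)})=\Omega(m(\mu))$.

For $1/(2r_0)\le j\le1/r_0$, the new second marginal is within $O(r_0)$ of $\pi$, and $z_1$ has increased by $j\log(c_1/c_2)\gg n^{3\varepsilon}$. The corresponding vertices lie in $Y$. A given type arises from only $O(n^{3\varepsilon})$ pairs $(\mu,j)$, because the original type has $|z_1|\le n^{3\varepsilon}$. Hence, by (8),
$$\sum_\mu m(\mu)=O\big(r_0n^{3\varepsilon}p(v,Y)\big)=O(n^{-1/2+5\varepsilon}).\qquad∎$$

Take $\Lambda=10\log n$. Then (6) gives $\|\tilde A\|\le n^{-1/2+6\varepsilon}$, and $N^{8\Lambda/K}=e^{o(n)}$. Since $H(\pi)=\log S$, we have $|V_1|\le S^ne^{\varepsilon n}$ for small $\eta$.

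By (5), a.a.s. every quiet path with both ends in $V_1$ has length at most $(2\log S+O(\varepsilon))n/\log n$. By (L2), a.a.s. all paths avoiding $U\cup V_1$ have bounded length. So the same estimate holds for all quiet paths. Now (4) gives
$$\operatorname{diam}G\le(4\log S+O(\varepsilon))\,n/\log n.$$
This proves **the upper bound in (d)**.

## 5. Lower bounds in (c) and (d)

**Lemma 10.** *Let $\mu$ be a positive symmetric law with marginal $\sigma$. Let $\xi:[k]\to\mathbb R$ be nonconstant, with $\langle\sigma,\xi\rangle=0$. Put $z(v)=\sum_i\xi(v_i)$ and $b=\max\xi-\min\xi$. Uniformly for $0\le t\le\log^2n$, the set*
$$T=\{v:t\le z(v)\le t+b,\ |\sigma(v)-\sigma|\le n^{-1/3}\}$$
*satisfies $\sigma^{\otimes n}(T)=O(n^{-1/2})$ and $\mu^{\otimes n}(T\times T)=\Omega(1/n)$.*

*Proof.* The first bound follows from the Berry–Esseen theorem.

For the second, label the letters so that $\xi(1)-\xi(2)=b$. Choose the counts of all letter pairs other than $(1,2),(2,1),(2,2)$ within $\sqrt n$ of their means. There are $\Omega(n^{(k^2-3)/2})$ choices.

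Given these counts, $z(v)$ is an affine function of the count of $(1,2)$, with slope $b$. The same holds for $z(w)$ and the count of $(2,1)$. So these two counts can be chosen within $O(\sqrt n)$ of their means in such a way that $v,w\in T$. By Stirling's formula, each resulting type has probability $\Omega(n^{-(k^2-1)/2})$. ∎

Repeatedly delete from $T$ any vertex whose $p$-weight to the current set is less than $p(T,T)/(4|T|)$. This leaves a set $T'$ with
$$p(T',T')\ge\tfrac12p(T,T),\qquad p(v,T')\ge\frac{p(T,T)}{4|T|}\quad(v\in T').\tag{9}$$

### 5.1 The case $h=0$

By (7), no move starts at $\pi$. So $\pi\notin\mathcal U$, and $\mu^*$ is a trap. Take $U$ as in Section 4, with $\rho$ small.

Apply Lemma 10 with $\mu=\mu^*$, $\xi=\log c$ and $t=0$. For large $n$ we have $T\subseteq V_2\setminus U$. On $T$ we have $p(v,V)=e^{z(v)}=\Theta(1)$. Also $|T|=O(S^n/\sqrt n)$ and $p(T,T)=\Omega(S^n/n)$. By (9),
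$$|T'|=\Omega(S^n/n),\qquad p(v,T')=\Omega(n^{-1/2})\quad(v\in T').$$

Put $\ell=\lfloor(2\log S-4\rho)n/\log n\rfloor$. Call a path $v_0\dots v_\ell$ in $T'$ *pendant* if it is a component of $G-U$ and $v_\ell$ is its unique vertex with a neighbour in $U$. By (L1), the expected number of pendant paths is at least
$$|T'|\,\big(\Omega(n^{-1/2})\big)^\ell\,e^{-O(\ell)}e^{-\rho n}\ge e^{\rho n-o(n)}.$$

Distinct pendant paths are disjoint. For disjoint candidates, the probability that both are pendant is $1+O(\ell^2e^{-\kappa n})$ times the product of the two probabilities. By Chebyshev's inequality, a.a.s. there are at least two pendant paths.

Their initial vertices lie in one component, by Lemma 5(1), and are at distance at least $2\ell$. Since $\rho$ is arbitrarily small, **Theorem 1(d) follows.**

### 5.2 The case $h<0$

**A nonlinear eigenvector.** Let $\mu^\theta$ maximize $J_\theta$ among symmetric laws. By (2), it is unique, positive, and continuous in $\theta\in(0,1]$. We have $E(\mu^1)=h<0$. Comparison with $Q$ gives $E(\mu^\theta)\ge\log\lambda-\theta\log k$. So for some $\theta\in(0,1)$, the law $\mu=\mu^\theta$ has $E(\mu)=0$.

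Let $\sigma$ be its marginal. The Lagrange conditions give
$$\mu(x,y)=\omega_xP(x,y)\omega_y/\Xi,\qquad\omega\propto\sigma^{(1-\theta)/2},$$
where $\Xi$ is a normalizing constant. Scale $\omega$ so that $\langle\sigma,\log\omega\rangle=0$, and put $s=2\theta/(1-\theta)>0$. Summing over $y$ gives $P\omega=a\omega^{1+s}$ for a constant $a$. Direct substitution gives $E(\mu)=\log a$. Thus
$$P\omega=\omega^{1+s},\qquad\sigma=\omega^{2+s}/\Xi.$$
The vector $\omega$ is nonconstant, because $\lambda\ne1$.

Apply Lemma 10 with $\xi=\log\omega$ and with $t$ defined by $e^{st}=\varepsilon\sqrt n$, where $\varepsilon$ is a small constant. We obtain
$$|T|=O(\Xi^ne^{-(2+s)t}n^{-1/2}),\qquad p(T,T)=\Omega(\Xi^ne^{-2t}/n).$$
By (9), there is a constant $\delta_1>0$ with $p(v,T')\ge\delta_1$ on $T'$. In particular, $|T'|\ge\delta_1e^{\kappa n}$.

**Subcriticality.** Put
$$V_-=\{z\le t+b\},\qquad V_+=\{z\ge t\},\qquad f(v)=\min\big(1,e^{(1+s)(z(v)-t)}\big).$$
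Given $v$, let $w$ be random with law proportional to $p_{vw}e^{z(w)}$. Its letters are independent, and
$$Af(v)=e^{(1+s)z(v)-t}\;\mathbb E\min\big(e^{t-z(w)},e^{s(z(w)-t)}\big).$$
By Berry–Esseen, $z(w)$ lies in any given unit interval with probability $O(n^{-1/2})$. So the expectation is $O(n^{-1/2})$, and $Af\le O(\varepsilon)f$ on $V_-$.

Fix $\varepsilon$ so that $Af\le f/4$ on $V_-$. Then $\|A_{V_-}\|\le1/4$. Counting paths up to their first return to $V_+$, a vertex of $T$ is connected to another vertex of $V_+$ with probability at most $\sum_{j\ge1}4^{-j}=1/3$.

**First moment.** Let $1\le\ell\le n$. For $v\in T'$, let $I_v$ indicate that the component of $v$ lies in $V_-$ and contains a vertex at distance $\ell$ from $v$.

For a path $\gamma$ of length $\ell$ in $T'$ starting at $v$, consider the following event: $\gamma\subseteq G$, and after its edges are deleted, no vertex of $\gamma$ is connected to another vertex of $V_+$. By Harris's inequality [4], this event has probability at least $p(\gamma)(2/3)^{\ell+1}$.

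On this event all edges of $\gamma$ are bridges, and the component meets $V_+$ exactly in $\gamma$. So these events are disjoint for different $\gamma$, and each implies $I_v=1$. Hence $\mathbb EI_v\ge\delta_2^\ell$ for a constant $\delta_2\in(0,1)$.

**Second moment.** Put $\Gamma=\sum_{j\ge0}A_{V_-}^j$. We claim that
$$\operatorname{Cov}(I_v,I_w)\le\Gamma_{vw}+(\Gamma A_{V_-}\Gamma)_{vw}.$$
The first term covers the case in which $v$ and $w$ lie in the same component.

For disjoint $C,C'\subseteq V_-$, consider the event that $I_v=1$ with component $C$, and the event that $I_w=1$ with component $C'$. The product of their probabilities equals their joint probability times the probability of no edge between $C$ and $C'$. The last probability is at least $1-p(C,C')$. The resulting excess, summed over $C,C'$, is at most
$$\sum_{x,y\in V_-}p_{xy}\,\mathbb P(\text{there are disjoint paths from $v$ to $x$ and from $w$ to $y$ in }V_-).$$
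This is at most the second term, which proves the claim.

It follows that $\operatorname{Var}\sum_{v\in T'}I_v\le2|T'|$. So all the $I_v$ vanish with probability at most $2/(|T'|\delta_2^{2\ell})$. This tends to $0$ when $\ell$ is a small enough multiple of $n$. **Theorem 1(c) follows.**

## 6. The critical case $\lambda=1$

Put $W_v=\prod_i\varphi_{v_i}$, so that $AW=W$ and $\|W\|=1$. Define
$$m=\sum_vW_v^3,\qquad b=\max_{j=1,2}\sum_vW_v^2A^j_{vv}.$$
Then $\zeta^n=\max(m^{2/3},b)$ and $m\ge N^{-1/2}$.

All other eigenvalues of $P$ lie in $(-1,1)$. This has three consequences.

* The matrix $A$ has a spectral gap bounded away from zero.
* We have $P^j(x,x)\le P^2(x,x)<1$ for $j\ge2$. In particular $\zeta<1$.
* There is $s_0=O(n)$ such that $A^s_{vw}\le(1+1/N)W_vW_w$ for all $s\ge s_0$.

### 6.1 The lower bound

Let $\ell=\lfloor n^{-3}\zeta^{-n}\rfloor$. Call a path $v_0\dots v_\ell$ of $G$ *clean* if, after its edges are deleted, no two of its vertices are within distance $\ell$. A clean path is a geodesic. Let $X$ be the sum of $W_{v_0}W_{v_\ell}$ over all directed clean paths.

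Define
$$\alpha(s,t)=\sum_{v,w}W_vW_wA^s_{vw}A^t_{vw},\qquad \beta(t)=\sum_{v,w}W_v^2A^t_{vw}W_w^2.$$
We have $\beta(t)\le\sum W_v^4\le m^{4/3}$ for all $t$, and $\beta(t)\le2m^2$ for $t\ge s_0$. The function $\alpha$ is symmetric, and $\alpha(s,t)\le2\beta(t)$ for $s\ge s_0$. The inequality $2W_vW_w\le W_v^2+W_w^2$ gives $\alpha(s,t)\le b$ whenever $s+t\ge1$.

The numbers $W_{v_0}W_{v_\ell}p(\gamma)$ sum to $1$ over all walks $\gamma$ of length $\ell$. Subtracting walks with a repeated vertex ($t=0$) or a second connection ($t\ge1$) gives
$$1-\mathbb EX\le\ell\sum_{s=1}^\ell\sum_{t=0}^\ell\alpha(s,t)=O(\ell n^2b+\ell^2nm^{4/3}+\ell^3m^2)=o(1).$$

If two clean paths share an edge, their shared edges form a single subpath. Otherwise, a stretch of one path between two shared runs would violate the cleanness of the other. Sum over the length, positions and orientation of the shared subpath, and use $AW=W$ on the four remaining arms. This gives
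$$\mathbb EX^2\le1+2\ell^2\sum_{s=1}^\ell\beta(s)=1+o(1).$$
Hence $X>0$ a.a.s.

### 6.2 The upper bound $O(n/b)$

Let $D$ be the diagonal matrix with $D_{vv}=p_{vv}+\frac14\sum_{w\ne v}p_{vw}^2$. Then $\|D\|=o(1)$ and $\langle W,DW\rangle\ge b/4$. For a unit vector $x=tW+y$ with $y\perp W$,
$$\langle x,(A-D)x\rangle\le1-\Omega(\|y\|^2)-\tfrac12t^2\langle W,DW\rangle+\langle y,Dy\rangle\le1-b/8.$$
So the largest eigenvalue $a$ of $A-D$ satisfies $1-o(1)\le a\le1-b/8$.

Let $\psi$ be a corresponding positive eigenvector. Then
$$\sum_{v\ne w}p_{vw}\psi_v=\Big(a+\tfrac14\sum_{v\ne w}p_{vw}^2\Big)\psi_w\le2\psi_w.$$
In particular, $\max\psi/\min\psi=e^{O(n)}$. For $v\ne w$, the quantity $u(v,w)=\psi_w-\frac14p_{vw}\psi_v$ lies in $[\psi_w/2,\psi_w]$, and
$$\sum_{x\ne v,w}p_{wx}u(w,x)=a\psi_w-p_{vw}u(w,v)\le a\psi_w-\tfrac12p_{vw}\psi_v\le a\,u(v,w).$$
Iterating, the expected number of paths of length $\ell$ is at most $e^{O(n)}a^{\ell-1}$. This tends to $0$ for a suitable $\ell=O(n/b)$.

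### 6.3 The upper bound $O(n^3m^{-2/3})$

Define $q_0\equiv1$ and $q_{t+1}(v)=1-\prod_w(1-p_{vw}q_t(w))$. This is the probability of surviving to the given generation for the branching process in which an individual of type $v$ has a child of each type $w$ independently with probability $p_{vw}$. The process dominates breadth-first search in every fixed induced subgraph of $G$.

Put $a_0=m^{-1/3}$, so that $a_0W\le1$. We claim that
$$q_{t_*}\le a_0W\quad\text{for some }t_*=O(n^2m^{-2/3}).\tag{10}$$

If nonnegative numbers $x_w$ have sum $x$ and each is at most $x/3$, then
$$1-\prod_w(1-x_w)_+\le x\big(1-\tfrac29\min(x,1)\big).$$
To see this, split them into two groups with sums $x',x''\in[x/3,2x/3]$. If both sums are at most $1$, the left side is at most $x-x'x''$. Otherwise $x\ge3/2$, and the right side exceeds $1$.

Suppose $q_t\le aW$ with $a\ge a_0$. The ratios $p_{vw}W_w/W_v$ are exponentially small, so the inequality applies to $x_w=ap_{vw}W_w$. It gives $q_{t+1}\le aW(1-\frac29a_0W)$. Since $q_{j+1}\le Aq_j$ for all $j$,
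$$q_{t+1+s_0}\le(1+1/N)\,a\big(1-\tfrac29a_0m\big)W\le a\big(1-m^{2/3}/5\big)W.$$
Iterating from $a=1/\min W=e^{O(n)}$ proves (10).

We finish with the thin-level argument of Nachmias and Peres [9]. By (10), the vertices that have some vertex at distance $t_*$ have expected total $W$-weight at most $a_0$. So a.a.s. every component of diameter at least $2t_*$ has weight at most $na_0$.

Call a sphere around a vertex *thin* if its weight is at most $1/(2a_0)$. In such a component, at most $2na_0^2$ spheres around any vertex are not thin.

Condition on the search up to a thin sphere. By (10), it survives $t_*$ further levels with probability at most $1/2$. Therefore, with probability at least $1-N^{-2}$, the radii of the nonempty thin spheres around a given vertex are covered by $\lceil2\log_2N\rceil$ intervals of length $t_*$. A union bound over the vertices gives, a.a.s.,
$$\operatorname{diam}G=O(nt_*+na_0^2)=O(n^3m^{-2/3}).$$
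Together with Sections 6.1 and 6.2, this proves **Theorem 1(b)** and completes the proof of Theorem 1. ∎
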